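\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{E(\kappa,\tau)}
\newcommand{\QAR}{Q_{\mathrm{AR}}}
\newcommand{\QFM}{Q_{\mathrm{FM}}}
\newcommand{\cQAR}{\mathcal Q_{\mathrm{AR}}}
\newcommand{\cQFM}{\mathcal Q_{\mathrm{FM}}}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathbf d}
\newcommand{\bz}{{\bar\zeta}}

\title[Holomorphic normalizations of the AR differential]{Surfaces in
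$E(\kappa,\tau)$ on which some normalization of the Abresch--Rosenberg
differential is holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alencar and Rosenberg proved that in $E(\kappa,\tau)$, $\tau\ne0$, holomorphy of
the Abresch--Rosenberg differential $\mathcal Q_{\mathrm{AR}}$ forces the mean
curvature $H$ to be constant. We settle the corresponding question for every
normalization $\phi(H)\mathcal Q_{\mathrm{AR}}$, where $\phi$ is any smooth
complex function without zeros, and for all $\kappa$ and $\tau$. If
$\kappa\ne4\tau^2$, a surface on which such a differential is holomorphic has
constant mean curvature or is tangent to a nonzero Killing field. We list the
functions $\phi$ for which non-CMC examples exist. For $\tau\ne0$ and
$\phi=(H+i\tau)^s$, $s\in\mathbb C$, they exist exactly when $s=-1$ and
$\kappa>8\tau^2$, or $s=-2$ and $\kappa=4\tau^2$. This also decides the cases
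left open by Fern\'andez and Mira for their normalization: there is no non-CMC
example in $S^2\times\mathbb R$, while in each Berger sphere with
$\kappa>8\tau^2$ there is, up to local congruence, exactly one, an explicit
immersed torus. The exceptional surfaces they described in
$\widetilde{PSL}_2(\mathbb R)$ do not exist.
\end{abstract}
\maketitle

\section{Introduction and main results}

In a space form, the Codazzi equation says that the Hopf differential is
holomorphic if and only if the surface has constant mean curvature (CMC).
Abresch and Rosenberg \cite{AR2004,AR2005} found a quadratic differential that is
holomorphic on the CMC surfaces of the homogeneous spaces $\E$. It keeps this
property when it is multiplied by any function of the mean curvature. There is
therefore one converse problem for each choice of factor, and two choices have
been studied \cite{BT2005,FM2007,DIK2016,AlRo}. Here we treat all of them.

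The simply connected space $\E$ fibers over the surface $M^2(\kappa)$ of
curvature $\kappa$. Its fibers are the orbits of a unit Killing field $\xi$ with
$\overline\nabla_X\xi=\tau X\times\xi$. Put $k=\kappa-4\tau^2$. The value $k=0$
gives the round spheres and $\R^3$. For $k\ne0$ we get $S^2\times\R$ and
$\mathrm H^2\times\R$ if $\tau=0$, and the Berger spheres, $\mathrm{Nil}_3$ and
$\widetilde{PSL}_2(\R)$ if $\tau\ne0$.

Surfaces are smooth, connected, oriented and immersed. We write $N$ for the unit
normal, $S$ for the shape operator, $H$ for the mean curvature and
$u=\langle N,\xi\rangle$. If the metric is $\lambda|d\zeta|^2$, we set
$p=\langle S\partial_\zeta,\partial_\zeta\rangle$,
$A=\langle\xi,\partial_\zeta\rangle$ and
\[
 h=H+i\tau,\qquad \rho=|h|,\qquad \QAR=2hp-kA^2,\qquad \cQAR=\QAR\,d\zeta^2 .
\]
A \emph{normalization} is a smooth function $\phi:I\to\C\setminus\{0\}$ on an
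open interval. Whenever we write $\phi(H)$, we assume that $H$ takes its values
in $I$. The choice $\phi=1$ gives the original differential, and $\phi=1/h$ gives
the differential $\cQFM=\QFM\,d\zeta^2$ used by Fern\'andez and Mira.

\begin{theorem}\label{thm:main}
Let $\kappa\ne4\tau^2$, and let $\Sigma$ be a surface in $\E$ on which
$\phi(H)\cQAR$ is holomorphic for some normalization $\phi$. If $H$ is not
constant, then $\cQAR$ has no zeros, and there is a Killing field of $\E$ which is
tangent to $\Sigma$ and nonzero at every point of $\Sigma$.
\end{theorem}

We assume neither completeness of $\Sigma$ nor analyticity of $\Sigma$ or $\phi$,
and $\tau=0$ is allowed. A closed non-CMC example is necessarily a torus. The
conclusion is locally optimal. Indeed, on a surface invariant under a
one-parameter group of isometries, $\QAR$ depends on one real variable in a
suitable conformal parameter. Near a point where $dH\ne0$ and $\QAR\ne0$ it is
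therefore of the form $1/\phi(H)$. The theorem fails when $\kappa=4\tau^2$
(Remark~\ref{rem:round}).

Call $\phi$ \emph{exceptional} if $\phi(H)\cQAR$ is holomorphic on some non-CMC
surface in $\E$. For every other $\phi$, holomorphy characterizes the CMC surfaces.
In the next statement, primes denote derivatives with respect to $H$.

\begin{theorem}\label{thm:list}
Let $\kappa,\tau\in\R$. If $k\ne0$, a normalization $\phi$ is exceptional if and
only if, on some open subinterval of $I$ and for some constant $C\ne0$, one of
the following holds:
\begin{enumerate}
\item[(a)] $C/\phi=H^2+\kappa/4$;
\item[(b)] $C/\phi=ah^2-k(f+ib)^2$, where $a,b\in\R$ and $f(H)$ is a smooth real
function with $f''\ne0$ and $a-kf'^2>4|hf'-f-ib|^2$.
\end{enumerate}
If $k=0$, then $\phi$ is exceptional if and only if, on some open subinterval
where $h\ne0$, the function $F=1/(h\phi)$ has $F'\ne0$ and one of the following
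holds:
\begin{enumerate}
\item[(c)] $F''/F'$ is real and nonzero;
\item[(d)] $|F|=\rho|F'|$, and $F''/F'$ takes its values in a fixed real line
through $0$.
\end{enumerate}
\end{theorem}

The normalizations in use are powers of $H+i\tau$, and for these the list can be
made explicit.

\begin{theorem}\label{thm:powers}
Let $\tau\ne0$, $\kappa\in\R$ and $s\in\C$. Holomorphy of $(H+i\tau)^s\cQAR$
characterizes the CMC surfaces in $\E$, with exactly two exceptions:
\begin{enumerate}
\item[(i)] $s=-2$ and $\kappa=4\tau^2$;
\item[(ii)] $s=-1$ and $\kappa>8\tau^2$.
\end{enumerate}
In case \textup{(ii)}, in the model $S^3\subset\C^2$ of \S\ref{sec:torus}, the
equation
\begin{equation}\label{eq:torus}
 \bigl|4(\kappa-4\tau^2)z_1z_2-(\kappa-8\tau^2)\bigr|=\kappa
\end{equation}
defines an immersed non-CMC torus on which the differential is holomorphic. Every
non-CMC example in this case is locally congruent to it.
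\end{theorem}

The case $s=0$ is the main theorem of Alencar and Rosenberg
\cite[Theorem~1.1]{AlRo}, which we do not use. In $\mathrm{Nil}_3$, the case
$s=-1$ is due to Berdinsky and Taimanov \cite[Proposition~3]{BT2005}, and the case
$s=0$ was reduced to Hopf cylinders by Dorfmeister, Inoguchi and Kobayashi
\cite[Theorem~A.1]{DIK2016}. Fern\'andez and Mira \cite[Theorem~1.1]{FM2007}
studied $s=-1$ for $\kappa\le8\tau^2$. They asked what happens in $S^2\times\R$
and in the Berger spheres with $\kappa>8\tau^2$ \cite[\S1, Remark~(2)]{FM2007}. The
answer is as follows, where $H\ne0$ is understood if $\tau=0$.

\begin{corollary}\label{cor:FM}
Non-CMC surfaces with holomorphic $\cQFM$ exist in $\mathrm H^2\times\R$ and in
the Berger spheres with $\kappa>8\tau^2$, and in no other $\E$.
\end{corollary}

The examples in $\mathrm H^2\times\R$ are those of \cite[Example~3.2]{FM2007}. For
$\widetilde{PSL}_2(\R)$ the corollary contradicts the existence claim in
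\cite[Example~3.3]{FM2007}. Remark~\ref{rem:FM} locates the gap in that argument
and checks directly that the system defining those surfaces has no solution.

\subsection{Strategy and organization.}
Section~\ref{sec:context} compares our results with earlier ones. In
Section~\ref{sec:formalism} we write the structure equations in a parameter with
$\phi(H)\cQAR=d\zeta^2$, and reduce local invariance to the identity
$dH\wedge du=0$. Section~\ref{sec:round} deals with $k=0$.
Section~\ref{sec:main} proves that identity by Puiseux expansions and then passes
from local to global invariance. In Section~\ref{sec:list} we integrate the
equations of invariant surfaces. Section~\ref{sec:powers} treats the powers of
$h$, the torus and the product spaces. The Appendix contains one computation and
the algebraic facts we need.

\section{Normalizations and related results}\label{sec:context}

Table~\ref{tab} lists the local converses known to us. Constant factors are
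ignored, since they do not affect holomorphy.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|>{\raggedright\arraybackslash}p{2.2cm}
|>{\raggedright\arraybackslash}p{2.8cm}|c
|>{\raggedright\arraybackslash}p{4.7cm}|}
\hline
Result & Space & $\phi$ & Non-CMC examples\\ \hline
\cite{BT2005} & $\mathrm{Nil}_3$ & $1/h$ & none\\ \hline
\cite{FM2007} & $0<\kappa\le8\tau^2$ & $1/h$ & none\\ \hline
\cite{FM2007} & $\mathrm H^2\times\R$ & $1/h$ & classified\\ \hline
\cite{FM2007} & $\widetilde{PSL}_2(\R)$ & $1/h$ & reduced to an overdetermined
system\\ \hline
\cite{DIK2016} & $\mathrm{Nil}_3$ & $1$ & at most Hopf cylinders\\ \hline
\cite{AlRo} & $\tau\ne0$ & $1$ & none\\ \hline
\cite{AlRo} & $\tau=0$, $\kappa\ne0$ & $1$ & classified; constant angle\\ \hline
Theorem~\ref{thm:main} & $\kappa\ne4\tau^2$ & any & tangent to a Killing
field\\ \hline
Theorem~\ref{thm:list} & all $\kappa,\tau$ & any & necessary and sufficient
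condition for existence\\ \hline
\end{tabular}
\caption{Surfaces with holomorphic $\phi(H)\cQAR$.}\label{tab}
\end{table}

For $\tau\ne0$, closed surfaces with holomorphic $\cQFM$ and nonzero Euler
characteristic are CMC \cite[\S4]{FM2007}. The torus \eqref{eq:torus} shows that
the topological hypothesis cannot be dropped.

Our method builds on two earlier ideas. The parameter in which the differential
equals $d\zeta^2$ was used for this problem in \cite[\S4]{FM2007}. The idea of
viewing the structure equations as a rational system in $(H,u)$, and of excluding
its solutions in a field of Puiseux series, is due to Alencar and Rosenberg
\cite[\S5]{AlRo}. They prove algebraicity with an explicit compatibility
polynomial and a resultant, and they expand at $u=0$. Our coefficients involve an
arbitrary function. We expand at $u=\infty$ instead, and we treat each
transcendence degree separately, so that no compatibility polynomial has to be
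computed in full.

\section{Geometric formalism and local reduction}\label{sec:formalism}

The \emph{data} $\dd=(\lambda,u,H,p,A)$ of a surface satisfy
\begin{align}
 A_\bz&=\tfrac12u\lambda h, & p_\bz&=\tfrac12\lambda(H_\zeta+kuA),\label{eq:f1}\\
 u_\zeta&=-\bar hA-2p\bar A/\lambda, & 4|A|^2&=\lambda(1-u^2),\label{eq:f2}
\end{align}
and the Gauss equation
\begin{equation}\label{eq:gauss}
 \Delta_0\log\lambda=8|p|^2/\lambda-2\lambda(\rho^2+ku^2),\qquad
 \Delta_0=4\partial_\zeta\partial_\bz .
\end{equation}
We use the following \emph{fundamental theorem}
\cite[Theorem~4.3]{Daniel2007}, \cite[Theorem~2.3]{FM2007}. For $k\ne0$, every
solution of \eqref{eq:f1}--\eqref{eq:f2} with $\lambda>0$ on a simply connected
domain is the data of an immersion. This immersion is unique up to an isometry
that preserves $\xi$ and the orientation.

From \eqref{eq:f1} one gets, as in \cite{AlRo,FM2007},
\begin{equation}\label{eq:dbar}
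 (\QAR)_\bz=2pH_\bz+\lambda hH_\zeta,\qquad
 (\QFM)_\bz=\lambda H_\zeta+kA^2H_\bz/h^2 .
\end{equation}
In particular, every $\phi(H)\cQAR$ is holomorphic on CMC surfaces.

\begin{remark}[Hopf cylinders; cf.\ {\cite[Remark~3.2]{AlRo}}]\label{rem:hopf}
Suppose $u\equiv0$. Then $A$ is holomorphic and nonzero, so we may choose $\zeta$
with $A=-i/2$. Equations \eqref{eq:f1}--\eqref{eq:f2} become $\lambda=1$,
$2p=\bar h$ and $H_\zeta=H_\bz$. Thus $H$ is an arbitrary function of
$\operatorname{Re}\zeta$, and $\QAR=H^2+\kappa/4$. The differential
$\phi(H)\cQAR$ is holomorphic if and only if $\phi(H)(H^2+\kappa/4)$ is constant.
\end{remark}

From now on $\Psi=\phi(H)\cQAR$ is holomorphic, and $\Omega=\{dH\ne0\}$ is
nonempty. Near a point where $\Psi\ne0$ there is a \emph{natural parameter}, that
is, one with $\Psi=d\zeta^2$. It is unique up to sign and translation. In it,
where $h\ne0$, \eqref{eq:dbar} gives
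\begin{equation}\label{eq:F}
 2p=F(H)+kA^2/h,\qquad (F'-kA^2/h^2)H_\bz=\lambda H_\zeta ,
\end{equation}
with $F=1/(h\phi)$. If $\Psi\equiv0$, then \eqref{eq:F} holds with $F=0$ in any
parameter.

\subsection{A first-order system}
For the rest of this section let $k\ne0$. On an open set where $|u|=1$ we have
$A=0$, hence $h=0$. Therefore the union of
\[
 \Omega_*=\Omega\cap\{H\ne0,\ 0<|u|<1\}
\]
and the interior of $\Omega\cap\{u=0\}$ is dense in $\Omega$. On $\Omega_*$, in a
parameter satisfying \eqref{eq:F}, define
\begin{gather*}
 x=\frac k4(1-u^2),\qquad x_1=\frac k4,\qquad y=\frac1{kA^2},\qquad
 U=\frac2{kuA}\,\partial_\zeta,\\
 w=\bar UH,\qquad \eta=\frac{UH}{\bar UH},\qquad P=Ux,\qquad
 \omega=\frac hx+\frac{\bar P}{2(x-x_1)},\\
 X=\bar U/w,\qquad Y=U-\eta\bar U,\qquad D=Yx=P-\eta\bar P .
\end{gather*}
Then $\bar\eta=1/\eta$, $\bar w=\eta w$, $\bar Y=-Y/\eta$, $XH=1$ and $YH=0$. So
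$Y$ is a complex multiple of a real field tangent to the level curves of $H$, and
$D=0$ means $dH\wedge du=0$. Logarithms below only abbreviate logarithmic
derivatives. Note that $2\,d\log u=dx/(x-x_1)$.

\begin{lemma}[First-order system]\label{lem:system}
We have
\begin{gather}
 P=\bar h+x\Bigl(Fy+\frac1h\Bigr),\qquad \eta=x\Bigl(F'y-\frac1{h^2}\Bigr),
 \qquad \bar U\log y=-\frac{2h}x,\label{eq:basic}\\
 [U,\bar U]=\omega U-\bar\omega\bar U,\qquad
 [X,Y]=-\frac\omega w\,Y,\label{eq:comm}\\
 Y\log(uw)=\bar U\eta+\frac{h\eta-\bar h}x .\label{eq:Yw}
\end{gather}
If $g$ is a function with $Yg\ne0$ and $\partial_g:=Y/(Yg)$, then
\begin{equation}\label{eq:J}
 \bar U\log(Yg)=\partial_g(\bar Ug)-(\bar Ug)\,\partial_g\log w-\omega .
\end{equation}
\end{lemma}
\begin{proof}
Since $k|A|^2=\lambda x$, we have $\bar A/(\lambda A)=xy$. Also $P=-u_\zeta/A$
and $\eta=\bar AH_\zeta/(AH_\bz)$. The first two identities now follow from
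\eqref{eq:f2} and \eqref{eq:F}. By \eqref{eq:f1}, $\bar U\log A=h/x$. This gives
the third identity. It also gives $\bar U\log(uA)=\omega$, and hence the formula
for $[U,\bar U]$. Consequently
\[
 [\bar U,Y]=-\omega Y-(\bar U\eta+\omega\eta-\bar\omega)\bar U .
\]
Applying this to $H$ gives $Y\log w=\bar U\eta+\omega\eta-\bar\omega$, which is
\eqref{eq:Yw}. The formula for $[X,Y]$ follows, and applying it to $g$ gives
\eqref{eq:J}.
\end{proof}

We recover the fact, proved in \cite[\S2]{FM2007}, that $\Psi\not\equiv0$. Suppose
$\Psi\equiv0$. Then $\Omega_*\ne\emptyset$ by Remark~\ref{rem:hopfx} below, and
there $\eta=-x/h^2$, so $x=\pm\rho^2$. Thus $P=Ux\ne0$. Since $P=\bar h+x/h$, we
get $x=\rho^2$ and $P=2\bar h$. But then $\eta=P/\bar P=\bar h/h=-\eta$, which is
absurd.

\begin{remark}\label{rem:hopfx}
If $\Psi\equiv0$, then $u$ cannot vanish on an open subset of $\Omega$, because
Remark~\ref{rem:hopf} would give $H^2+\kappa/4=0$ there.
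\end{remark}

The zeros of $\Psi$ are therefore isolated, and $\Sigma^*=\{\Psi\ne0\}$ is
connected. We work on $\Sigma^*$ in natural parameters, and we replace $\Omega$
and $\Omega_*$ by their intersections with $\Sigma^*$.

\subsection{Generic points}
On a chart contained in $\Omega_*$, consider the smallest ring of smooth
functions that contains $\Q(i,\kappa,\tau)$, $H$, $x$, $y$ and all $F^{(j)}(H)$,
and is stable under $U$, $\bar U$ and conjugation. This ring is countable. Call a
point \emph{generic} if it is not on the boundary of the zero set of any element
of the ring. Generic points are dense, by Baire's theorem.

At a generic point each of these germs is either zero or invertible. They
therefore generate a field $\mathcal E$ of smooth germs, stable under $U$,
$\bar U$ and conjugation. Let $\K$ be the subfield generated by
$i,\kappa,\tau,H$, the $F^{(j)}(H)$ and their conjugates. On $\K$ we have $Y=0$
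and $X=d/dH$. An element $g$ with $Yg\ne0$ is transcendental over $\ker Y$,
because a derivation that vanishes on a field of characteristic zero vanishes on
its algebraic extensions.

\begin{proposition}\label{prop:key}
At every generic point, $D=0$ in $\mathcal E$.
\end{proposition}

The proof is in Section~\ref{sec:main}. We first show that the proposition implies
local invariance.

\begin{lemma}\label{lem:y}
If $D=0$ in $\mathcal E$, then $Yy=0$.
\end{lemma}
\begin{proof}
The field $\K_1=\ker Y$ contains $\K$ and $x$. It is stable under conjugation and,
by \eqref{eq:comm}, under $X$. Put $x'=Xx\in\K_1$, so that $\bar P=x'w=P/\eta$.
Since $YP=xF\,Yy$, we suppose $YP\ne0$ and seek a contradiction. Then $x'\ne0$,
and $P$ is transcendental over $\K_1$. By \eqref{eq:basic},
\[
 \eta=\eta_*+\frac{F'}FP,\qquad
 \eta_*=-\frac{F'}F\,\frac{\rho^2+x}h-\frac x{h^2}\in\K_1 .
\]
The conjugate relation reads $1=\bar\eta_*\eta+(\bar F'/\bar F)P$, so
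$\eta_*\bar\eta_*=1$. Hence, as rational functions of $P$, $\eta$ is finite and
nonzero at $P=0$, while $\bar P$ and $w$ have simple zeros there.
Differentiating the first identity in \eqref{eq:basic} gives
\begin{equation}\label{eq:UP}
 \bar UP=(1+\eta)w+\frac{(\bar P-2h)(P-\bar h)}x+2 .
\end{equation}
This is regular at $P=0$, with value $j_0=2(\rho^2+x)/x$. So $\bar U\eta$ is
regular there, and by \eqref{eq:Yw} so is $Y\log w=\eta_*YP/(\eta P)$. Thus $YP$
belongs to $\K_1(P)$ and vanishes at $P=0$ to some integer order $d\ge1$.

Apply \eqref{eq:J} with $g=P$. On $\K_1(P)$ we have
$\bar U=w\partial_H+(\bar UP)\partial_P$, where $\partial_H$ applies $X$ to the
coefficients. The residues at $P=0$ give $dj_0=-j_0$, so $j_0=0$. Then
$x=-\rho^2$, $x'=-2H$ and $\eta_*=\bar h/h$, and \eqref{eq:UP} becomes
\[
 \bar UP=\Bigl(-\frac1{\bar h}+\frac3{\bar h}\Bigr)P+O(P^2).
\]
Evaluating \eqref{eq:J} at $P=0$ now gives $2d/\bar h=-h/x=1/\bar h$. So $d=1/2$,
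a contradiction.
\end{proof}

For a constant $\Theta$ with $|\Theta|=1$, we say that the data have
\emph{direction} $\Theta$ on an open subset of $\Sigma^*$ if
$\dd_\zeta=\Theta\,\dd_\bz$ there. Equivalently, $V_\Theta\dd=0$ for the real
constant field
$V_\Theta=i\Theta^{-1/2}\partial_\zeta-i\Theta^{1/2}\partial_\bz$. This condition
does not depend on the natural parameter.

\begin{corollary}[Local invariance]\label{cor:local}
Every point of a dense subset of $\Omega$ has a neighborhood on which the data
have a direction.
\end{corollary}
\begin{proof}
In the interior of $\{u=0\}$ use Remark~\ref{rem:hopf}: the parameter chosen
there is a constant multiple of a natural one. Near a generic point of $\Omega_*$,
Proposition~\ref{prop:key} and Lemma~\ref{lem:y} show that $u$ and $A$ are
functions of $H$. By \eqref{eq:f2} and \eqref{eq:F}, so are $\lambda$ and $p$.
The equation $A'(H)H_\bz=u\lambda h/2\ne0$ then gives $H_\bz=g(H)$ with $g\ne0$.
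Since $H_{\zeta\bz}=g'\bar g$ is real, $g$ has constant argument.
\end{proof}

\section{Proof of Theorem~\ref{thm:list} for
\texorpdfstring{$k=0$}{k = 0}}\label{sec:round}

\begin{lemma}[Straight level lines]\label{lem:lines}
Let $\beta$ be a real function on a plane domain whose Euclidean gradient is
$g\,(\cos\beta,\sin\beta)$, with $g\ne0$. If
$a_1(\beta)g^2+a_2(\beta)\Delta_0\beta=a_0(\beta)$, then
$a_0(\beta)=a_1(\beta)=0$.
\end{lemma}
\begin{proof}
Put $e_1=(\cos\beta,\sin\beta)$ and $e_2=(-\sin\beta,\cos\beta)$. Then
$e_2\beta=0$, $\Delta_0\beta=e_1g$ and $[e_1,e_2]=-ge_1$. Applying the bracket to
$\beta$ and to $g$ gives $e_2g=g^2$ and $e_2e_1g=3g\,e_1g$. The operator
$g^{-1}e_2$ thus multiplies the three terms of the equation by $2$, $3$ and $0$.
These numbers are distinct, so each term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list} for $k=0$]
Consider a non-CMC surface with $\Psi$ holomorphic. By \eqref{eq:F},
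$\Psi\not\equiv0$. We work near a point of $\Omega$ where $h\ne0$ and $\Psi\ne0$.
There \eqref{eq:F} gives $F'\ne0$. Write $F'=|F'|e^{-2i\beta}$ with
$\beta=\beta(H)$. The Codazzi and Gauss equations for $2p=F(H)$ are
\begin{equation}\label{eq:round}
\begin{gathered}
 \lambda=|F'|,\qquad \nabla H\parallel(\cos\beta,\sin\beta),\\
 \Delta_0\log\lambda=2\bigl(|F|^2-\rho^2|F'|^2\bigr)/\lambda .
\end{gathered}
\end{equation}
Suppose first that $\beta$ is constant, so that $F''/F'$ is real. Either (c) holds
on a subinterval, or $\lambda$ is constant and \eqref{eq:round} gives (d). If
instead $\beta'\ne0$ somewhere, write $\log\lambda=l(\beta)$ there.
Lemma~\ref{lem:lines} gives $l_{\beta\beta}=0$ and $|F|=\rho|F'|$. Since
$F''/F'=(l_\beta-2i)\beta'$, this is (d).

For the converse it suffices, by Bonnet's theorem, to find a nonconstant solution
$H$ of \eqref{eq:round}. If $\beta$ is constant, take $H$ to be a function of
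$\operatorname{Re}(e^{-i\beta}\zeta)$. In case (c) we get a regular second-order
ordinary differential equation, which has nonconstant solutions. In case (d) with
$F''\equiv0$, every such function is a solution. In the remaining case of (d),
$\beta'\ne0$ on a subinterval and $\log|F'|$ is an affine function of $\beta$.
Define $H$ on a sector by $\beta(H)=\arg\zeta+\pi/2$. Then $\log\lambda$ is
harmonic and \eqref{eq:round} holds.
\end{proof}

\begin{remark}\label{rem:round}
The last case does occur. Take a solution of $F'=(|F|/\rho)^{1-2i}$, and choose
the initial argument of $F$ so that $\beta=\log(|F|/\rho)$ has $\beta'\ne0$. On
the resulting surface, $|\nabla H|$ is proportional to $1/|\zeta|$ along each
level line of $H$. A tangent Killing field would annihilate both $H$ and
$|\nabla H|$, and so would vanish. Hence Theorem~\ref{thm:main} is false in
$\R^3$ and in the round spheres.
\end{remark}

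\begin{remark}[On {\cite[Example~3.3]{FM2007}}]\label{rem:FM}
For $\kappa<0$ and $\tau\ne0$, that example is built from a function $H$ with
$H_\zeta\ne0$, $4H^2+\kappa<0$, $hH_\zeta^2\in\R$ and
\[
 (\log\rho^2)_{\zeta\bz}=\frac{8H^2|H_\zeta|^2}{\rho^2(4H^2+\kappa)}
 +\frac{hH_\zeta^2(4H^2+\kappa)}{4|H_\zeta|^2\rho^2}.
\]
The reality condition says that the angle of $\nabla H$ is
$\beta=\frac12\arg h$ modulo $\pi/2$, a function of $H$ with $\beta'\ne0$. The
displayed equation then has the form considered in Lemma~\ref{lem:lines}, with
$a_0=\pm(4H^2+\kappa)/(4\rho)\ne0$. So no such $H$ exists. In the notation of
\cite{FM2007}, the existence argument there defines $H$ by $s+tf(H)=g(H)$. The
function $g$ must be independent of the coordinate $t$, but it is obtained from a
differential equation in which $t$ appears as a parameter. Theorem~1.1 of
\cite{FM2007} remains true, with this family empty.
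\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In \S\S\ref{sec:rational}--\ref{sec:szero} we prove Proposition~\ref{prop:key}.
Suppose that $D\ne0$ at a generic point. Then $x$ is transcendental over $\K$.
Also $F'\ne0$, since otherwise \eqref{eq:basic} and $\eta\bar\eta=1$ would give
$x^2=\rho^4$.

\subsection{The rational system}\label{sec:rational}
Define the following elements of $\K$:
\[
 n=\frac F{F'},\quad \nu=\frac{F''}{F'},\quad m=h-n,\quad c=\frac{h+n}{h^2},
 \quad \sigma=\frac1{h^2}\Bigl(\nu+\frac2h\Bigr).
\]
We have $n\ne0$, and $n'=1-n\nu$ gives $c'=-n\sigma$. Put
\[
 \mathcal A=\nu\eta+\sigma x,\qquad
 \mathcal B=\bar\sigma x\eta^2+(\nu+\bar\nu)\eta+\sigma x,\qquad
 \Lambda=U\log y .
\]
Lemma~\ref{lem:system} yields the following identities (Fact~\ref{fact:comp}):
\begin{gather}
 P=\bar h+n\eta+cx,\qquad D=\bar m+cx-\eta(m+\bar cx),\label{eq:PD}\\
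 \bar U\eta=w\mathcal A+\frac{\bar n-h\eta}x+\bar c\eta-\frac2h,\label{eq:Ueta}\\
 Y\log(uw)=w\mathcal A-\frac{\bar m}x+\bar c\eta-\frac2h,\label{eq:Yuw}\\
 Y\log\eta=-w\mathcal B+\frac{m\eta+\bar m}x
   +\Bigl(\frac2{\bar h}-\bar c\Bigr)\eta+\frac2h-c,\label{eq:Yeta}\\
 \Lambda=\frac{\eta M}{\eta+x/h^2},\qquad
 M:=-w\mathcal B+\frac{2\eta}{\bar h}-2c-\frac{2n\eta}x,\label{eq:Lambda}\\
 \bar U\Lambda+\omega\Lambda
   =-\frac{2\eta w}x+\frac{2hP}{x^2}-\frac{2h\bar\omega}x .\label{eq:G}
\end{gather}
Their conjugates also hold. We may therefore exchange barred and unbarred
symbols, which replaces $\eta$ by $1/\eta$; we refer to this as \emph{symmetry}.

All expansions below are understood in the sense of Fact~\ref{fact:puiseux}. The
symbols $\deg$, $O$, $o$, $\sim$ and $\to$ refer to leading terms of Puiseux
series, and $\asymp$ means that two series have the same order.

\subsection{Exclusion of the case \texorpdfstring{$\sigma\ne0$}{sigma not 0}}
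Here $c'\ne0$, so $c\ne0$. We distinguish three cases.

\medskip
\emph{Case 1: $\eta$ is algebraic over $\K(x)$.} On $\K(x,\eta)$ we have
$U=\eta w\partial_H+P\partial_x$ and $\bar U=w\partial_H+\bar P\partial_x$.
Expand at $x=\infty$. By symmetry we may assume $e:=\deg\eta\ge0$. By
\eqref{eq:basic},
\[
 \bar y=\frac1{\bar h^2\bar F'}\Bigl(1+\frac{\bar h^2}{x\eta}\Bigr).
\]
Hence $\partial_H\log\bar y\to-\bar h^2\bar\sigma\ne0$ and
$\partial_x\log\bar y=O(x^{-2-e})$, while $P=O(x^{1+e})$. The equation
$U\log\bar y=-2\bar h/x$ now shows that $w\in\K(x,\eta)$ and
$\deg w\le-1-e$.

Apply \eqref{eq:J} with $g=x$. Since $\bar P=\bar cx+O(1)$, $\omega\to\bar c/2$
and $w\to0$, the constant terms give
$\bar c\deg D=\bar c\,(1-\deg w-\frac12)$. Thus $\deg D\ge\frac32+e$. But
$\deg D\le1+e$ by \eqref{eq:PD}, a contradiction.

\medskip
\emph{Case 2: $x,\eta$ are algebraically independent over $\K$, and $w$ is
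algebraic over $\K(x,\eta)$.} Expand at $x=\infty$, and expand the coefficients
at $\eta=\infty$. So $\eta$ is large, but each power of $\eta$ is smaller than
each positive power of $x$. Write $w\asymp x^r\eta^j$ and $W=x\eta w$. We use
\[
 Y=(D/x)\,x\partial_x+(Y\log\eta)\,\eta\partial_\eta
\]
together with \eqref{eq:PD} and \eqref{eq:Yeta}. Equation \eqref{eq:Yuw}, divided
by $\eta$, becomes
\[
 -\bigl(r+\tfrac12\bigr)\bar c+j\bigl(2/\bar h-\bar c-\bar\sigma W\bigr)
 =\bar c+o(1)+o(W).
\]
If $W$ is unbounded, this forces $j=0$, and then $r\ge-1$. If $W\to W_0\ne0$, then
$r=j=-1$, and it gives $2/\bar h-\bar\sigma W_0=\bar c/2\ne0$. Hence the leading
terms of
\[
 M=\eta\bigl(2/\bar h-\bar\sigma W+o(1)+o(W)\bigr)
\]
never cancel. It follows that $\Lambda\asymp\eta^2/x$ if $W$ is bounded, and
$\Lambda\asymp x^r\eta^3$ otherwise. In both cases the right side of \eqref{eq:G},
which is $-2W/x^2+O(1/x)$, is $o(\Lambda)$. Therefore
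\begin{equation}\label{eq:limit}
 \bar U\log\Lambda\to-\bar c/2 .
\end{equation}
On the other hand, \eqref{eq:Ueta} gives
\[
 \bar U=w\partial_H+(\bar c+o(1))\,x\partial_x
 +\Bigl(\frac{\sigma wx}\eta(1+o(1))+\bar c+o(1)\Bigr)\eta\partial_\eta .
\]
If $W$ is bounded, then $\bar U\log\Lambda\to-\bar c+2\bar c=\bar c$. If $W$ is
unbounded and $r=-1$, the limit is $-\bar c+3\bar c=2\bar c$. If $r>-1$, then
$\bar U\log\Lambda\sim3\sigma wx/\eta$ is unbounded. Each possibility contradicts
\eqref{eq:limit}.

\medskip
\emph{Case 3: $x,\eta,w$ are algebraically independent over $\K$.} Expand at
$w=\infty$. On $\K(x,\eta)$ we have $X=X_0+O(1/w)$, where
$X_0=\partial_H+\mathcal A\partial_\eta$. The function $\Lambda$ is affine in $w$,
with leading coefficient $\Lambda_1=-\eta\mathcal B/(\eta+x/h^2)\ne0$. So
\eqref{eq:G} expresses $\bar Uw$ as a polynomial in $w$ over $\K(x,\eta)$, of
degree at most two, and
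\[
 X\log w=q_0+O(1/w),\qquad q_0=-X_0\log\Lambda_1 .
\]
By \eqref{eq:comm} and \eqref{eq:Yuw}, $[X,Y]\log w=O(1)$. The coefficient of $w$
therefore vanishes:
\begin{equation}\label{eq:top}
 q_0\mathcal A+X_0\mathcal A+\eta\mathcal B\,\partial_\eta q_0=0 .
\end{equation}
At $x=\infty$ we have $q_0=-\sigma xg+O(1)$, where
$g=\partial_\eta\log(\bar\sigma\eta^3+\sigma\eta)$. The coefficient of $x^2$ in
\eqref{eq:top} gives
$\sigma g+(\bar\sigma\eta^3+\sigma\eta)\partial_\eta g=0$. At $\eta=\infty$ the
left side has leading term $-3\bar\sigma\eta$, a contradiction.

\subsection{Exclusion of the case
\texorpdfstring{$\sigma=0$}{sigma = 0}}\label{sec:szero}
Now $c$ and $h^2F'$ are complex constants. Hence $\K\subset\C(H)$ and
\begin{gather*}
 n=ch^2-h,\qquad m=2h-ch^2,\qquad \nu=-2/h,\\
 \mathcal B=\mu\eta,\qquad \mu:=-4H/\rho^2\ne0 .
\end{gather*}
The original differential corresponds to $c=0$.

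\medskip
\emph{Case 1: $\eta$ is algebraic over $\K(x)$.} By \eqref{eq:Yeta}, the element
$\gamma:=\eta w$ lies in $\K(x,\eta)$. Equation \eqref{eq:Yuw} and its conjugate
are
\begin{equation}\label{eq:pair}
\begin{aligned}
 hD\,\partial_x\log(u\gamma/\eta)&=-2\gamma-h\bar m/x+h\bar c\eta-2,\\
 \bar hD\,\partial_x\log(u\gamma)&=2\gamma+\bar hm\eta/x-\bar hc+2\eta .
\end{aligned}
\end{equation}

\emph{Step 1: leading terms.} Consider any expansion at $x=\infty$, and suppose
$e=\deg\eta>0$. Dividing \eqref{eq:Yeta} by $\eta$ gives $w\to w_0$, where
$\mu w_0=2/\bar h+(e-1)\bar c\ne0$. The first equation in \eqref{eq:pair} then
gives $w_0=3h\bar c/4$. Thus $2+\bar c\,((e-1)\bar h+3H)=0$. The coefficient of
$H$ forces $c=0$, and then $2=0$. By symmetry $e<0$ is also impossible. So
$\eta\to\eta_0\ne0$, and \eqref{eq:Yeta} shows that $\gamma$ has a finite limit
$\gamma_0$.

If $\gamma_0=0$, then $\bar U\eta=w\partial_H\eta+\bar P\partial_x\eta\to0$, and
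\eqref{eq:Ueta} gives $\bar c\eta_0=2/h$. By symmetry $c/\eta_0=2/\bar h$. Then
$|c|^2\rho^2=4$, which is impossible. So $\gamma_0\ne0$, and both logarithmic
derivatives in \eqref{eq:pair} are $\sim1/(2x)$. Put $d=c-\bar c\eta_0$. Solving
the equations for the constant terms, we find
\begin{equation}\label{eq:lead}
 \eta_0=\frac{2+c(H+\bar h)}{2+\bar c(H+h)},\qquad
 \gamma_0=\frac{ch}2-1-\frac{3hd}4 .
\end{equation}

\emph{Step 2: rationality.} We claim that \eqref{eq:pair} has at most one Puiseux
solution with these leading terms. If there were two, the quotients of their
components would be $1+\epsilon_1x^{-\delta}+o(x^{-\delta})$ for $\eta$ and
$1+\epsilon_2x^{-\delta}+o(x^{-\delta})$ for $\gamma$, with $\delta>0$ and
$(\epsilon_1,\epsilon_2)\ne0$. Subtracting the equations gives
\[
 \begin{pmatrix}
 \frac32h\bar c\eta_0-\delta hd & \delta hd-2\gamma_0\\[2pt]
 \frac12\bar h\bar c\eta_0+2\eta_0 & \delta\bar hd+2\gamma_0
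 \end{pmatrix}
 \begin{pmatrix}\epsilon_1\\ \epsilon_2\end{pmatrix}=0 .
\]
The determinant is a rational function of $H$. If $c=0$, it equals $-4$. If
$c\ne0$, then for large $H$ we have $\bar c\eta_0\to c$, $d=O(1/H)$ and
$2\gamma_0\sim cH$, so it is asymptotic to $2c^2H^2$. This proves the claim.

All embeddings of $\K(x,\eta)$ over $\K(x)$ in the Puiseux field therefore
coincide. By Fact~\ref{fact:puiseux}, $\eta,w\in\K(x)$.

\emph{Step 3: $c=0$.} Since $x_1$ is real and $\eta\bar\eta=1$, the rational
function $\eta$ has neither a zero nor a pole at $x=x_1$. By \eqref{eq:PD} and
\eqref{eq:Yeta}, $\bar P$, $D$ and $w$ are regular there. Let $j_1,j_2\ge0$ be the
orders of vanishing of $D$ and $w$. Taking residues at $x_1$ in \eqref{eq:J}, with
$g=x$, we get
\[
 \bigl(j_1+j_2+\tfrac12\bigr)\bar P(x_1)=0 .
\]
Hence $h+\bar cx_1=-\bar n/\eta(x_1)$. Multiplying by the conjugate gives
$|h+\bar cx_1|^2=|ch^2-h|^2$ as polynomials in $H$. So $c=0$.

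\emph{Step 4: contradiction.} Now $\eta_0=1$, $\gamma_0=-1$ and
$D=2(\bar h-h\eta)\to-4i\tau$. The sum of the equations \eqref{eq:pair} is
\[
 -4i\tau H/x+o(1/x)=2(1+\rho^2/x)(\eta-1),
\]
so $\eta=1-2i\tau H/x+o(1/x)$. The coefficients of $1/x$ in \eqref{eq:Yw} give
$-2i\tau=2i\tau+2i\tau$. Thus $\tau=0$. But for $\tau=0$ the pair
$(\eta,\gamma)=(1,-1-H^2/x)$ solves \eqref{eq:pair}. By Step~2 it is our solution,
and so $D=0$, a contradiction.

\medskip
\emph{Case 2: $x,\eta$ are algebraically independent over $\K$.} Put
$G=m+\bar cx$. Divide \eqref{eq:Yuw} and \eqref{eq:G} by $\eta$, and let
$\eta\to\infty$ with $w\to w_0(H,x)\ne0$. We have $D/\eta\to-G$,
$\bar U\log\eta\to\nu w_0-h/x+\bar c$ and
\[
 \Lambda/\eta\to M_0:=-\mu w_0+2/\bar h-2n/x .
\]
The limiting equations are
\begin{gather}
 G\,\partial_x\log(uw_0)+\nu w_0+\bar c=0,\label{eq:L1}\\
 \begin{split}
 \Bigl(w_0\partial_H+(h+\bar cx)\partial_x+\nu w_0+\bar c
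   &+\frac{h+\bar cx}{2(x-x_1)}\Bigr)M_0\\
 &=-\frac{2w_0}x+\frac{2hn}{x^2}-\frac{hn}{x(x-x_1)} .
 \end{split}\label{eq:L2}
\end{gather}
Their coefficients are rational in $H$ and $x$. We may therefore regard $H$ and
$x$ as complex variables, with $\bar h$ standing for $H-i\tau$.

\emph{Step 1: \eqref{eq:L1}--\eqref{eq:L2} have a local holomorphic solution
$w_0\ne0$.} Suppose first that $w$ is algebraic over $\K(x,\eta)$. Expand at
$\eta=\infty$, and write $w\sim w_0\eta^j$ with $w_0$ algebraic over $\K(x)$.
Equations \eqref{eq:Yuw} and \eqref{eq:Yeta} give
\[
 -G\,\partial_x\log(uw_0)+j\Bigl(-\mu w+\frac mx+\frac2{\bar h}-\bar c\Bigr)
 =\nu w+\bar c+o(1)+o(w).
\]
If $j>0$, then $j\mu+\nu=0$, that is, $2jH+\bar h=0$. This is impossible. If
$j<0$, the terms in $w$ drop out. Expanding what remains at $x=\infty$ gives
$2j/\bar h=(j+\frac32+\deg w_0)\bar c$, which is impossible because the right
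side is constant. So $j=0$, and a local branch of the algebraic function $w_0$
solves \eqref{eq:L1}--\eqref{eq:L2}.

Suppose next that $w$ is transcendental over $\K(x,\eta)$. The coefficient of $w$
in $\Lambda/\eta$ tends to $-\mu\ne0$ at $\eta=\infty$. So \eqref{eq:G} expresses
$\bar Uw$ as an element of $\K(x,w)(\eta)$ that is regular there. The derivations
$\bar U$ and $Y/\eta$ thus send $H$, $x$, $w$ and $\log\eta$ to regular elements.
They induce rational vector fields $\bar U_0$ and $Y_0$ in the variables
$(H,x,w)$. By the proof of Lemma~\ref{lem:system},
\[
 [\bar U,Y/\eta]=-(\omega+\bar U\log\eta)\,Y/\eta-\eta^{-1}(Y\log w)\,\bar U,
\]
and both coefficients are regular. Hence $\bar U_0$ and $Y_0$ span an involutive
plane field. Their projections to the $(H,x)$-plane are
$w\partial_H+(h+\bar cx)\partial_x$ and $-G\partial_x$, which are generically
independent. The Frobenius theorem provides an integral surface
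$w=w_0(H,x)\ne0$, and $w_0$ solves \eqref{eq:L1}--\eqref{eq:L2}.

\emph{Step 2: there is no such solution.} With $u=\sqrt{1-x/x_1}$, equation
\eqref{eq:L1} says that
\[
 \partial_x\Bigl(\frac1{uGw_0}\Bigr)=\frac\nu{uG^2} .
\]
So $w_0$ continues meromorphically in $x$ along every path that avoids the zeros
of $uG$, and \eqref{eq:L2} persists. Near $x=\infty$ each branch is a convergent
Laurent series in $x^{-1/2}$, with coefficients holomorphic for $H$ in a suitable
small disc.

Let $c\ne0$. The function $\nu/(uG^2)$ is $O(x^{-5/2})$ at infinity. Its residue
at the zero of $G$ is $\nu\bar c^{-2}\partial_x(1/u)\ne0$. After going once around
that zero if necessary, we obtain a branch on which $1/(uGw_0)$ has a nonzero
limit at infinity. Then $w_0=O(x^{-3/2})$, and the constant term of \eqref{eq:L2}
gives $3\bar c/\bar h=0$, a contradiction.

Let $c=0$. Then $G=2h$, and integration gives $w_0\sim-h^2/(2x)$. The coefficient
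of $1/x$ in \eqref{eq:L2} gives $h^2/\bar h^2+3h/\bar h=0$. This means
$4H-2i\tau=0$, which is false because $H$ is not constant.

\medskip
This completes the proof of Proposition~\ref{prop:key}.\qed

\subsection{Conclusion of the proof}
Corollary~\ref{cor:local} is now available. It remains to show that one direction
serves on all of $\Sigma^*$. Since the surface is only smooth, $H$ may be constant
on open sets. We use Carleman's unique continuation theorem \cite[\S2.3]{MS}: if a
smooth map $\Xi$ from a plane domain to $\C^j$ satisfies $|\Xi_\bz|\le C|\Xi|$
locally and vanishes on a nonempty open set, then $\Xi\equiv0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the components of $\Omega$.} By Corollary~\ref{cor:local} and
continuity, $\Theta=H_\zeta/H_\bz$ is locally constant on $\Omega$, and
$V_\Theta\dd=0$ there. In particular $dH$ is constant along the lines of
$V_\Theta$, so these lines cannot leave $\Omega$. In a round disc of a natural
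parameter, $\Omega$ is therefore a union of pairwise disjoint full chords.

\emph{Step 2: the data have a direction on each component $\mathcal W$ of
$\Sigma^*\setminus\overline\Omega$.} Take a coordinate disc centered at a boundary
point of $\mathcal W$. Inside it choose an open round disc $B\subset\mathcal W$
whose boundary meets $\overline\Omega$ at an interior point $\zeta_0$. Chords of
$\Omega$ through points tending to $\zeta_0$ subconverge to a chord $\Gamma$,
parallel to some $V_\Theta$. By continuity $V_\Theta\dd$ vanishes to infinite
order along $\Gamma$.

The chord $\Gamma$ misses $B$, so it is tangent to $B$. No chord of $\Omega$
crosses $\Gamma$ or meets $B$. But a chord through a point close to $\zeta_0$,
strictly on the same side of $\Gamma$ as $B$, must do one or the other. Hence a
half-disc centered at $\zeta_0$ and bounded by $\Gamma$ lies in $\mathcal W$.

On $\mathcal W$ the function $H$ is constant. Equations
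\eqref{eq:f1}--\eqref{eq:gauss} then express the $\bz$-derivatives of
$(\lambda,\lambda_\zeta,u,p,A)$ as smooth functions of these same quantities. Thus
$\Xi=V_\Theta(\lambda,\lambda_\zeta,u,p,A)$ satisfies $|\Xi_\bz|\le C|\Xi|$
locally, and this estimate holds up to $\Gamma$. Extend $\Xi$ from the half-disc
by zero across $\Gamma$. Unique continuation gives $\Xi=0$ on the half-disc, and
then on $\mathcal W$.

\emph{Step 3: a formula for the direction.} Let $O$ be the open set where
$\nabla\dd\ne0$. By Steps~1 and~2, the data locally have a direction on a dense
open subset of $O$. This direction equals $g_\zeta/g_\bz$ for any real component
$g$ of $\dd$ with $dg\ne0$. As in Step~1, each component $O_j$ of $O$ therefore
has a direction $\Theta_j$. Put $q=1/\phi$. We claim that
\begin{equation}\label{eq:bdry}
 \Theta_j=q''(H)/(2\lambda)\qquad\text{on }\partial O_j\cap\Sigma^* .
\end{equation}
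Let $\zeta_0$ be a point of this boundary. There $A_\bz=0$, so $uh=0$. If $A$ also
vanished at $\zeta_0$, we would have $u=\pm1$, $h=0$ and $\QAR=0$. So
$A(\zeta_0)\ne0$.

On $O_j$ near $\zeta_0$, equations \eqref{eq:f1}--\eqref{eq:f2} and
$\dd_\zeta=\Theta_j\dd_\bz$ express $\nabla A$, $\nabla u$ and $\nabla\lambda$ as
smooth functions of $\dd$. They express $\nabla p$ as a smooth function of $\dd$
and $\nabla H$. Outside $\overline\Omega$ we have $\nabla H=0$. On $O_j\cap\Omega$,
\eqref{eq:dbar} gives $q'=2p+\lambda h\Theta_j$, and differentiating this gives
\[
 (q''-2\lambda\Theta_j)H_\bz=k\lambda uA+\Theta_jh\lambda_\bz .
\]
If \eqref{eq:bdry} failed at $\zeta_0$, then $\nabla H$ would also be a smooth
function of $\dd$ on $O_j\cap\Omega$ near $\zeta_0$. We would get
$|\nabla^2\dd|\le C|\nabla\dd|$ near $\zeta_0$ on a dense subset of $O_j$, hence
on $O_j$. By Gr\"onwall's inequality, $\nabla\dd$ could not tend to zero along a
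short segment in $O_j$ that ends on $\partial O_j$. This contradiction proves
\eqref{eq:bdry}. (A related use of Gr\"onwall's inequality appears in
\cite[\S6]{AlRo}.)

\emph{Step 4: one direction.} Define a function $\Theta$ on $\Sigma^*$ to be
$\Theta_j$ on $O_j$ and $q''(H)/(2\lambda)$ outside $O$. It is continuous by
\eqref{eq:bdry}, because a segment from a point outside $O$ to a point of $O_j$
meets $\partial O_j$. Apart from countably many numbers, the values of its real
and imaginary parts are critical values of the real and imaginary parts of
$q''(H)/(2\lambda)$. By Sard's theorem and the connectedness of $\Sigma^*$,
$\Theta$ is constant. So $V_\Theta\dd=0$ on $\Sigma^*$.

\emph{Step 5: the Killing field.} By the fundamental theorem, the translations
along $V_\Theta$ in each coordinate disc are induced by ambient isometries. Hence
$V_\Theta$ is the restriction of an ambient Killing field $Z$. A Killing field of
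a connected $3$-manifold that vanishes on a piece of surface is zero. So the
fields obtained from overlapping discs agree up to sign, and a single field $Z$ is
tangent to $\Sigma^*$ and satisfies $|\Psi(Z,Z)|=1$. Both properties extend to
$\Sigma$ by continuity. In particular, neither $Z$ nor $\Psi$ has a zero on
$\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:list} for
\texorpdfstring{$k\ne0$}{k not 0}}\label{sec:list}

Let $\phi$ be exceptional. Multiply the natural parameter by a constant so that
the data depend only on $t=\operatorname{Re}\zeta$. Then $\QAR=C/\phi(H)$ for a
constant $C\ne0$. If $u$ vanishes on an open subset of $\Omega$,
Remark~\ref{rem:hopf} gives (a). Conversely, if (a) holds, that remark provides
non-CMC examples.

Otherwise $\Omega_*$ is dense in $\Omega$. On an interval of values of $t$ in
$\Omega_*$, introduce a variable $v$ by $v_t=u\lambda$. The first equation in
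\eqref{eq:f1} becomes $A_v=h$. Differentiating $u^2=1-4|A|^2/\lambda$ then gives
\[
 u_\zeta=-\bar hA-(\lambda h-\lambda_vA)\bar A/\lambda .
\]
So the first equation in \eqref{eq:f2} is equivalent to
$2p=\lambda h-\lambda_vA$. The second equation in \eqref{eq:f1} reads
$2p_v=\lambda H_v+2kA$, and it reduces to $\lambda_{vv}=-2k$. After a translation
of $v$ we have $\lambda=a-kv^2$.

Next, $d(hv-A)=v\,dH$ is real. Hence $hv-A=f(H)+ib$, where $f$ is real, $f'=v$ and
$b$ is constant. Altogether,
\begin{equation}\label{eq:data}
\begin{gathered}
 A=hf'-f-ib,\qquad \lambda=a-kf'^2,\qquad 2p=\lambda h+2kf'A,\\
 u^2=1-4|A|^2/\lambda,\qquad f''(H)\,H_t=u\lambda .
\end{gathered}
\end{equation}
Since $u\ne0$, we have $f''\ne0$ and $\lambda>4|A|^2$. Finally,
\[
 \QAR=ah^2-k(hf'-A)^2=ah^2-k(f+ib)^2,
\]
which is (b).

Conversely, given $a,b,f$ as in (b), define the data by \eqref{eq:data} with
$u>0$. The last equation determines a function $H(t)$ with $H_t\ne0$. The
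computations above show that \eqref{eq:f1}--\eqref{eq:f2} hold. The fundamental
theorem then gives a non-CMC surface with $\phi(H)\cQAR=C\,d\zeta^2$.\qed

\section{Proofs of Theorem~\ref{thm:powers} and
Corollary~\ref{cor:FM}}\label{sec:powers}

\subsection{The exceptional exponents}\label{sec:exponents}
Let $\tau\ne0$ and $\phi=h^s$. Suppose first that $k=0$, so that $F=h^{-s-1}$. If
$s=-1$, then $F'=0$ and $\phi$ is not exceptional. Otherwise $F''/F'=-(s+2)/h$,
which stays in a fixed real line only if $s=-2$. In that case $F=h$ satisfies (d).
This gives (i).

Now let $k\ne0$ and $r=-s$. Condition (a) fails, since
$r/h=2H/(H^2+\kappa/4)$ is impossible for $\tau\ne0$. Suppose that (b) holds, and
put
\[
 g=(ah^2-Ch^r)/k=(f+ib)^2 .
\]
Since $g-\bar g=4ibf$, we have
\begin{equation}\label{eq:quad}
 (g-\bar g+4b^2)^2=-16b^2\bar g .
\end{equation}
Continue $g$ and $\bar g$ holomorphically from the real axis. Then \eqref{eq:quad}
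holds on the strip $|\operatorname{Im}H|<|\tau|$, and $\bar g$ is holomorphic near
the boundary point $H=-i\tau$. By \eqref{eq:quad}, $g$ has a finite limit at that
point. So $r=0$ or $\operatorname{Re}r>0$. In the second case the limit is $0$,
and \eqref{eq:quad} gives $\bar g(-i\tau)=-4b^2$. The right side of
\eqref{eq:quad} then has a holomorphic square root near $-i\tau$, so $g$ is
holomorphic there. Thus $r$ is a nonnegative integer, and $g$ is a polynomial.

Suppose $b\ne0$. Then $f=(g-\bar g)/(4ib)$ is a polynomial of degree at least two,
so $r\ge4$. Since $g=h^2(a-Ch^{r-2})/k$ is a square, $a=0$. So $f'$ is a nonzero
multiple of $h^{r/2-1}$, which cannot be real. Hence $b=0$, and $g=f^2$ has real
coefficients.

If $r\ge2$, then $g$ is divisible by $h^2$, hence also by $\bar h^2$. This forces
$a-Ch^{r-2}\equiv0$, so $f=0$. If $r=0$, then $a=0$ and $f$ is constant. Both
contradict $f''\ne0$. Therefore $r=1$, $C=2i\tau a$ and $kf^2=a\rho^2$. In
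\eqref{eq:data} we then have
\[
 \lambda=a\tau^2/\rho^2,\qquad |A|^2=a\tau^2/k .
\]
So (b) can be satisfied exactly when $a>0$ and $4\rho^2<k$ on some interval. The
latter condition means $\kappa>8\tau^2$. This gives (ii).

\subsection{The torus}\label{sec:torus}
Let $\kappa>8\tau^2>0$. The Berger sphere is $S^3\subset\C^2$ with the metric
$\frac4\kappa(g_0-\frac k\kappa\theta^2)$. Here $g_0$ is the unit round metric,
$\theta=g_0(\,\cdot\,,(iz_1,iz_2))$ and $\xi=\frac\kappa{4\tau}(iz_1,iz_2)$; see
\cite{Torralbo2010}. The Killing field $Z=\frac12\sqrt{k\kappa}\,(iz_1,-iz_2)$
generates a free circle action, with quotient map
\[
 (z_1,z_2)\longmapsto\bigl(2z_1z_2,\ |z_1|^2-|z_2|^2\bigr)
 =\bigl(\sqrt{1-\ell^2}\,e^{i\varphi},\ \ell\bigr)\in S^2 .
\]
Put $\varepsilon=4\tau^2/k\in(0,1)$ and $v=\ell/\sqrt{1+\varepsilon}$. Then
$|Z|^2=k(1-v^2)$ and $\langle Z,\xi\rangle=2\tau v$. The field $\xi$ projects to
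$\frac\kappa{2\tau}\partial_\varphi$, and its component orthogonal to $Z$ has
squared length $(1-\ell^2)/(1-v^2)$. The quotient metric is therefore
\[
 \frac1\kappa\Bigl(\frac{d\ell^2}{1-\ell^2}
 +\frac{\varepsilon(1-\ell^2)}{1+\varepsilon-\ell^2}\,d\varphi^2\Bigr).
\]

The set \eqref{eq:torus} is the preimage of the figure-eight curve
\[
 \psi\longmapsto\bigl(e^{i\psi}(\cos\psi+i\varepsilon\sin\psi),\
 \sqrt{1-\varepsilon^2}\,\sin\psi\bigr),\qquad \psi\in\R/2\pi\mathbb Z,
\]
because the first component equals
$\frac{1-\varepsilon}2+\frac{1+\varepsilon}2e^{2i\psi}$. Along this curve,
\[
 \ell_\psi^2=1-\varepsilon^2-\ell^2,\qquad
 \varphi_\psi=\frac{1+\varepsilon-\ell^2}{1-\ell^2},
\]
so its squared speed is $(1+\varepsilon)/\kappa$. The circle bundle over the curve
is thus an immersed torus $\mathcal T$. Its angle function is the component of the
projection of $\xi$ normal to the curve. Hence
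\[
 u^2=\frac{1-\ell^2}{1-v^2}\cdot\frac{\ell_\psi^2}{(1+\varepsilon)(1-\ell^2)}
 =1-\frac\varepsilon{1-v^2}.
\]

Choose a conformal parameter with $Z=\partial/\partial\operatorname{Im}\zeta$.
The data depend only on $t=\operatorname{Re}\zeta$, and
\[
 \lambda=k(1-v^2),\qquad \operatorname{Im}A=-\tau v,\qquad
 4|A|^2=\lambda(1-u^2)=4\tau^2 .
\]
Since $|A|$ is constant, $A_t=u\lambda h$, and $u\ne0$ on a dense set, we get
$\operatorname{Re}(\bar Ah)=0$. So $A=\pm i\tau h/\rho$ and $v^2=H^2/\rho^2$. In
particular $H$ is not constant, and $\lambda=k\tau^2/\rho^2=-kA^2/h^2$. By
\eqref{eq:dbar}, $\cQFM$ is holomorphic on $\mathcal T$.

Now let $\Sigma$ be any non-CMC surface in this Berger sphere with holomorphic
$\cQFM$. By the proof of Theorem~\ref{thm:main}, we can multiply all natural
parameters by one constant so that the data depend only on $t$ and
$|\QFM|=2|\tau|k$. By Section~\ref{sec:list} and \S\ref{sec:exponents}, on a dense
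subset of $\Omega$ the data are given by \eqref{eq:data} with $a=k$, $b=0$ and
$f=\pm\rho$. On $\overline\Omega$ we therefore have
\begin{gather*}
 \lambda=\frac{k\tau^2}{\rho^2},\qquad 2p=2i\tau k-\frac{k\tau^2}{\bar h},\qquad
 (A,u)=\pm\Bigl(\frac{i\tau h}\rho,\frac{H_t}{k\rho}\Bigr),\\
 H_t^2=k\rho^2(k-4\rho^2),\qquad H_{tt}=kH(k-8\rho^2).
\end{gather*}
At a point of $\overline\Omega$ where $H_t=0$ we have $4H^2=k-4\tau^2>0$ and
$H_{tt}=-k^2H\ne0$. So $\overline\Omega$ is open, and $\overline\Omega=\Sigma$.
The last two equations determine a periodic function $H(t)$ up to translation. The
sign $\pm$ is absorbed by $\zeta\mapsto-\zeta$. The same formulas hold on the
closed surface $\mathcal T$, where $t$ runs through a full period. By the
fundamental theorem, $\Sigma$ is locally congruent to $\mathcal T$. This proves
Theorem~\ref{thm:powers}.\qed

\subsection{The product spaces}
\begin{proof}[Proof of Corollary~\ref{cor:FM}]
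For $\tau\ne0$ use Theorem~\ref{thm:powers} with $s=-1$. In $\R^3$ the statement
is classical. Let $\tau=0$, $\kappa\ne0$ and $\phi=1/H$. Condition (a) fails.
Condition (b) reads $CH=aH^2-\kappa(f+ib)^2$. Since $f''\ne0$, its imaginary part
shows that $b=0$ and that $C$ is real. Then
\[
 4\kappa f^2(a-\kappa f'^2)=4a(aH^2-CH)-(2aH-C)^2=-C^2<0 .
\]
As $a-\kappa f'^2>0$, we must have $\kappa<0$. Conversely, if $\kappa<0$, then
$a=b=0$, $C=-\kappa$ and $f=\sqrt H$ satisfy (b) for $0<2H<\sqrt{-\kappa}$.
\end{proof}

\appendix
\section{Auxiliary computations}

\begin{fact}\label{fact:comp}
If $F'\ne0$, the identities \eqref{eq:PD}--\eqref{eq:G} hold.
\end{fact}
\begin{proof}
Put $R=\eta+x/h^2=xF'y$. Then $xFy=nR$, which gives \eqref{eq:PD}. By
\eqref{eq:basic}, $\bar U\log R=\nu w+(\bar P-2h)/x$. Hence
\[
 \bar U\eta=R\Bigl(\nu w+\frac{\bar P-2h}x\Bigr)-\frac{\bar P}{h^2}
 +\frac{2xw}{h^3}=w\mathcal A+\frac{\eta(\bar P-2h)}x-\frac2h .
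\]
Substituting $\eta\bar P=h\eta+\bar n+\bar cx\eta$ gives \eqref{eq:Ueta}, and then
\eqref{eq:Yw} gives \eqref{eq:Yuw}. The conjugate of \eqref{eq:Yuw}, multiplied by
$-\eta$, is
\[
 Y\log(u\eta w)=-\eta w(\bar\nu+\bar\sigma x\eta)+\frac{m\eta}x-c
 +\frac{2\eta}{\bar h}.
\]
Subtracting \eqref{eq:Yuw} gives \eqref{eq:Yeta}.

Next, $\Lambda=U\log R-P/x-\nu\eta w$. Since $U\eta=Y\eta+\eta\bar U\eta$,
\[
 R\Lambda=U\eta-\frac{\eta P}x-\eta w\mathcal A
 =\eta\Bigl(Y\log\eta+\bar U\eta-\frac Px-w\mathcal A\Bigr).
\]
By \eqref{eq:PD}, \eqref{eq:Ueta} and \eqref{eq:Yeta}, the bracket equals $M$.
Finally, apply $[U,\bar U]=\omega U-\bar\omega\bar U$ to $\log y$. This gives
$U(-2h/x)-\bar U\Lambda=\omega\Lambda+2h\bar\omega/x$, which is \eqref{eq:G}.
\end{proof}

The next statement is standard; see \cite[Ch.~IV]{Walker} and
\cite[Ch.~V, \S4, and Ch.~VIII, \S5]{Lang}, and compare \cite[\S5.3]{AlRo}.

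\begin{fact}\label{fact:puiseux}
Let $L$ be a field of characteristic zero, and let $\mathbb L\supset L$ be
algebraically closed. The Puiseux field
$\mathcal L=\bigcup_{j\ge1}\mathbb L((x^{-1/j}))$ is algebraically closed. An
extension of $L(x)$ of finite degree $d$ has exactly $d$ embeddings in
$\mathcal L$ over $L(x)$. Derivations extend uniquely to algebraic extensions.
Consequently each such embedding commutes with $\partial_x$, and with the
coefficientwise action of any derivation of $\mathbb L$ that preserves $L$.
\end{fact}

For $0\ne g\in\mathcal L$, we write $\deg g$ for the largest exponent of $x$ in
$g$. Termwise differentiation gives
\[
 x\partial_x\log g=\deg g+o(1),\qquad \partial_H\log g=O(1).
\]
For the double expansion in Section~\ref{sec:main} we take $L=\K(\eta)$, and we
let $\mathbb L$ be the Puiseux field at $\eta=\infty$ over an algebraic closure of
$\K$. The monomials $x^r\eta^j$ are then ordered lexicographically by $(r,j)$. If
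$g\asymp x^r\eta^j$, then $x\partial_x\log g\to r$,
$\eta\partial_\eta\log g\to j$ and $\partial_H\log g=O(1)$. These expansions are
formal, and no continuation of the surface is involved.

\begin{thebibliography}{99}

\bibitem{AR2004} U.~Abresch and H.~Rosenberg, \emph{A Hopf differential for
constant mean curvature surfaces in $S^2\times\R$ and $\mathrm H^2\times\R$}, Acta
Math. \textbf{193} (2004), 141--174.

\bibitem{AR2005} U.~Abresch and H.~Rosenberg, \emph{Generalized Hopf
differentials}, Mat. Contemp. \textbf{28} (2005), 1--28.

\bibitem{AlRo} H.~Alencar and H.~Rosenberg, \emph{Only constant mean curvature
surfaces in $E(\kappa,\tau)$, $\tau\ne0$, have a holomorphic original
Abresch--Rosenberg differential}, arXiv:2610.41197 (2026).

\bibitem{BT2005} D.~A.~Berdinsky and I.~A.~Taimanov, \emph{Surfaces in
three-dimensional Lie groups}, Siberian Math. J. \textbf{46} (2005), 1005--1019.

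\bibitem{Daniel2007} B.~Daniel, \emph{Isometric immersions into $3$-dimensional
homogeneous manifolds}, Comment. Math. Helv. \textbf{82} (2007), 87--131.

\bibitem{DIK2016} J.~F.~Dorfmeister, J.~Inoguchi and S.~Kobayashi, \emph{A loop
group method for minimal surfaces in the three-dimensional Heisenberg group},
Asian J. Math. \textbf{20} (2016), 409--448.

\bibitem{FM2007} I.~Fern\'andez and P.~Mira, \emph{A characterization of constant
mean curvature surfaces in homogeneous $3$-manifolds}, Differential Geom. Appl.
\textbf{25} (2007), 281--289. Statements are quoted from arXiv:math/0512280.

\bibitem{Lang} S.~Lang, \emph{Algebra}, revised 3rd ed., Springer, New York, 2002.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic
Topology}, 2nd ed., Amer. Math. Soc., Providence, RI, 2012.

\bibitem{Torralbo2010} F.~Torralbo, \emph{Rotationally invariant constant mean
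curvature surfaces in homogeneous $3$-manifolds}, Differential Geom. Appl.
\textbf{28} (2010), 593--607.

\bibitem{Walker} R.~J.~Walker, \emph{Algebraic Curves}, Princeton Univ. Press,
Princeton, NJ, 1950.

\end{thebibliography}
\end{document}
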